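\documentclass[11pt,fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\AN}{\mathcal{AN}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\TT}{\mathbb T}
\newcommand{\QQ}{\mathbb Q\cap[0,1]}
\newcommand{\sub}{\subseteq}
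\newcommand{\sm}{\setminus}
\newcommand{\rs}{\restriction}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\trN}{\mathrm{tr}(\mathcal N)}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Exh}{Exh}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ch}{Ch}

\title{The Nikodym property of analytic filters on $\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free filter $F$ on $\omega$ has the Nikodym property if, on the associated space $N_F=\omega\cup\{p_F\}$, every sequence of finitely supported measures which tends to $0$ on clopen sets is bounded in norm. \.Zuchowski proved that the dual filter of a density ideal $\I$ has this property exactly when $\PP(\omega)/\I$ has a countable splitting family. That equivalence is known to fail for analytic P-ideals. We find a form of it which holds for all $\mathbf\Pi^0_4$ ideals, and more generally for all analytic $P^-$-ideals. Namely, $\I^*$ has the Nikodym property if and only if there is a random set $B\sub\omega$, containing each integer with probability at least $1/2$, such that $\PP(B)/\I$ has a countable splitting family. This happens exactly when $\I$ is Kat\v{e}tov above one explicit ideal $\M$.

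For arbitrary analytic ideals we prove a local version of this characterization. We also show that an analytic ideal is an intersection of summable ideals if and only if none of its restrictions is Kat\v{e}tov above $\conv$ or above Solecki's ideal. The main theorem fails for a $\mathbf\Sigma^0_4$ ideal and for a coanalytic $P^-$-ideal.
\end{abstract}

\maketitle

\section{Introduction}

A Boolean algebra $\mathcal A$ has the \emph{Nikodym property} if a sequence of bounded finitely additive measures on $\mathcal A$ must be bounded in norm once it is bounded at each element of $\mathcal A$. All $\sigma$-complete algebras have this property, while a non-trivial convergent sequence in the Stone space $St(\mathcal A)$ rules it out. \.Zuchowski \cite{Zuc} investigated which other countable spaces with one non-isolated point have the same effect as a convergent sequence.

\begin{definition}[\cite{Zuc}]
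For a free filter $F$ on $\omega$, let $N_F=\omega\cup\{p_F\}$ be the space in which the points of $\omega$ are isolated and the neighborhoods of $p_F$ are the sets $A\cup\{p_F\}$, $A\in F$. A zero-dimensional space has the \emph{finitely supported Nikodym property} if it carries no sequence of finitely supported signed measures $\mu_n$ with $\|\mu_n\|\to\infty$ and $\mu_n(C)\to0$ for all clopen sets $C$. The filter $F$ has the \emph{Nikodym property} if $N_F$ is such a space. The class $\AN$ consists of the ideals $\I$ whose dual filter $\I^*$ lacks the Nikodym property.
\end{definition}

Two characterizations were obtained in \cite{Zuc}. The first describes why the property fails: $\I\in\AN$ if and only if $\I\sub\Exh(\varphi)$ for some density submeasure $\varphi$ with $\varphi(\omega)=\infty$ (\cite[Theorem 4.3]{Zuc}). The second describes why it holds, but only for density ideals: for such an ideal, $\I\notin\AN$ if and only if $\PP(\omega)/\I$ has a countable splitting family, if and only if $\I$ is totally bounded (\cite[Theorem 5.5]{Zuc}).

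Sobota and \.Zuchowski \cite{SZ}, extending a result of Drewnowski and Pa\'ul \cite{DP}, later identified $\AN$ with the class of ideals contained in summable ideals. They also showed that an analytic P-ideal is totally bounded exactly when its quotient has a countable splitting family. However, there are analytic P-ideals outside $\AN$ without such a family, see Alon, Drewnowski and \L uczak \cite{ADL} and \cite[Section 6]{SZ}. So the second characterization does not extend as it stands.

We show that it does extend, far beyond P-ideals, if the splitting family is required only on a random subset of $\omega$. Recall that a set $C$ \emph{splits} a set $Y$ if both $Y\cap C$ and $Y\sm C$ are infinite.

\begin{definition}
For an ideal $\I$ on $\omega$, let $\Spl(\I)$ be the family of those $X\sub\omega$ for which there is a countable family $\mathcal C\sub\PP(\omega)$ such that each $Y\sub X$ with $Y\notin\I$ is split by a member of $\mathcal C$.
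\end{definition}

Let $\lambda$ be the usual product measure on $2^\omega$. The ideal $\conv$ on $\QQ$ is generated by the ranges of sequences convergent in $[0,1]$. Solecki's ideal $\Sol$ \cite{Sol00} lives on the set of clopen sets $V\sub2^\omega$ with $\lambda(V)=1/2$, and is generated by the sets $\{V\colon\xi\in V\}$, $\xi\in2^\omega$. The following analytic ideal combines the two.

\begin{definition}
Let $M$ be the countable set of all locally constant functions $f$ with values in $\QQ$ whose domain is a clopen subset of $2^\omega$ of measure at least $1/2$. The ideal $\M$ on $M$ is generated by the sets
\[M(\xi,Q)=\{f\in M\colon \xi\in\dom f,\ f(\xi)\in Q\},\qquad \xi\in2^\omega,\ Q\in\conv.\]
\end{definition}

Our main result concerns analytic $P^-$-ideals (see Section \ref{sec:prelim}). This class contains all $\mathbf\Pi^0_4$ ideals, hence all $F_{\sigma\delta}$ ideals and all analytic P-ideals. For such $\I$, a set $X\notin\I$ belongs to $\Spl(\I)$ exactly when $\PP(X)/\I$ has a countable splitting family.

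\begin{restatable*}{theorem}{thmmain}\label{thm:main}
Let $\I$ be an analytic $P^-$-ideal on $\omega$, for instance a $\mathbf\Pi^0_4$ ideal. The following are equivalent:
\begin{enumerate}[(1)]
\item $\I^*$ has the Nikodym property;
\item there is a Borel map $B\colon2^\omega\to\PP(\omega)$ with values in $\Spl(\I)$ such that
\[\inf_{k\in\omega}\lambda\{\xi\colon k\in B(\xi)\}>0;\]
\item $\Sol\le_K\Spl(\I)$;
\item $\M\le_K\I$.
\end{enumerate}
\end{restatable*}

\.Zuchowski's splitting condition is the case of (2) in which $B$ is constantly equal to $\omega$. At the other extreme are the $F_\sigma$ ideals, for which $\Spl(\I)=\I$ and the equivalence of (1) and (3) is a routine consequence of the minimax theorem. In general there is no submeasure to which that theorem could be applied. Indeed, by Kwela \cite{KwFarah}, even an $F_{\sigma\delta}$ ideal need not be a countable intersection of hereditary $F_\sigma$ sets.

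We first prove, for every analytic ideal, that the Nikodym property is equivalent to a local form of (2) holding at each ultrafilter (Theorem \ref{thm:local}). The main work is to glue the local objects together. The result has consequences for all analytic ideals.

\begin{restatable*}{corollary}{cortri}\label{cor:tri}
If $\I$ is an analytic ideal and $\I^*$ has the Nikodym property, then $\Sol\le_K\I$ or $\conv\le_K\I\rs X$ for some $X\notin\I$.
\end{restatable*}

\begin{restatable*}{corollary}{corhered}\label{cor:hered}
For an analytic ideal $\I$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\I$ is an intersection of summable ideals;
\item no non-discrete subspace of $N_{\I^*}$ has the finitely supported Nikodym property;
\item $\conv\not\le_K\I\rs X$ and $\Sol\not\le_K\I\rs X$ for every $X\notin\I$.
\end{enumerate}
\end{restatable*}

These statements may be compared with Hru\v{s}\'ak's Measure Dichotomy \cite{Hru}, by which an analytic P-ideal is Kat\v{e}tov below the density zero ideal $\Z$ or has a restriction above $\Sol$. For $F_\sigma$ ideals, Leonetti \cite{Leo} recently showed that condition (1) of Corollary \ref{cor:hered} is equivalent to being non-pathological.

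The hypotheses of the main theorem are sharp. By part (1) below, the assumption $P^-$ cannot be dropped, and among the classes $\mathbf\Sigma^0_\alpha$ and $\mathbf\Pi^0_\alpha$ the theorem holds precisely for those contained in $\mathbf\Pi^0_4$. By part (2), neither the theorem nor the two corollaries hold for coanalytic ideals.

\begin{restatable*}{theorem}{thmsharp}\label{thm:sharp}
\leavevmode
\begin{enumerate}[(1)]
\item There is a $\mathbf\Sigma^0_4$ ideal $\J\notin\AN$ which satisfies none of the conditions (2)--(4) of Theorem \ref{thm:main}.
\item There is a coanalytic $P^-$-ideal $\HH\notin\AN$ which satisfies none of these conditions and has no restriction Kat\v{e}tov above $\conv$ or $\Sol$.
\end{enumerate}
\end{restatable*}

Section \ref{sec:prelim} fixes the terminology and lists the results that we quote. Section \ref{sec:spl} contains the implications which hold for all ideals. The local characterization is proved in Section \ref{sec:local}, and the main theorem in Section \ref{sec:main}. The two examples are built in Section \ref{sec:ex}. Section \ref{sec:ba} returns to Boolean algebras, and Section \ref{sec:final} closes with two questions.

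\section{Preliminaries}\label{sec:prelim}

Ideals live on countably infinite sets, contain all finite sets, and are proper. Sets outside $\I$ are called \emph{$\I$-positive}. For such a set $X$, the \emph{restriction} $\I\rs X$ is the ideal $\I\cap\PP(X)$ on $X$, and $\PP(X)/\I$ is the corresponding quotient. Topological notions refer to the product topology of $\PP(\omega)$. We identify $n$ with $\{0,\ldots,n-1\}$ and write $A\sub^*B$ when $A\sm B$ is finite.

For $\I\sub\PP(X)$ and $\J\sub\PP(Y)$ we write $\I\le_K\J$ if some map $f\colon Y\to X$, called a \emph{reduction}, satisfies $f^{-1}[A]\in\J$ for all $A\in\I$. We use this notation also for $\J=\Spl(\I)$. That family contains $\I$ and is closed under subsets and finite unions, but it may be all of $\PP(\omega)$.

A \emph{chain} is a decreasing sequence $Z=\langle Z_n\colon n\in\omega\rangle$ of possibly empty subsets of $\omega$. Chains form a closed subspace of $\PP(\omega)^\omega$. A \emph{pseudo-intersection} of $Z$ is a set $X$ such that $X\sub^*Z_n$ for all $n$.

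A \emph{weight} is a measure of the form $\mu(A)=\sum_{k\in A}w_k$ with $w_k\in[0,\infty)$. If $\mu(\omega)=\infty$, then $\Fin(\mu)=\{A\colon\mu(A)<\infty\}$ is a \emph{summable ideal}. By taking a union of finite sets $F_n\sub Z_n$ with $\mu(F_n)\ge n$ one obtains:
\begin{enumerate}
\item[(D)] if $Z$ is a chain and $\mu(Z_n)=\infty$ for all $n$, then $Z$ has a pseudo-intersection $X\sub Z_0$ with $\mu(X)=\infty$.
\end{enumerate}
We work with $\AN$ through the following description.

\begin{theorem}[{\cite[Theorem 4.3 and Proposition 5.2]{Zuc}, \cite[Section 7]{SZ}}]\label{thm:summable}
An ideal belongs to $\AN$ if and only if it is contained in a summable ideal. If $\I\le_K\J$ and $\J\in\AN$, then $\I\in\AN$.
\end{theorem}

An ideal $\I$ is a \emph{$P^-$-ideal}, or a \emph{hereditary weak P-ideal}, if the following holds: whenever $X\notin\I$ and $Z$ is a chain with $X\sm Z_n\in\I$ for all $n$, some $\I$-positive subset of $X$ is a pseudo-intersection of $Z$. Equivalently, no restriction of $\I$ is Kat\v{e}tov above $\Fin\times\Fin$, see \cite{HMTU}. Clearly each P-ideal is a $P^-$-ideal.

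\begin{theorem}[{Debs and Saint Raymond \cite{DSR}, see \cite[Section 4]{KwUnb}}]
Every $\mathbf\Pi^0_4$ ideal is a $P^-$-ideal.
\end{theorem}

A \emph{random set} is a Borel map $B\colon2^\omega\to\PP(\omega)$. We abbreviate $\lambda\{\xi\colon k\in B(\xi)\}$ to $\lambda(k\in B)$. Random sets form a Boolean algebra under the pointwise operations, and we do not identify those which agree almost everywhere. Subsets of $\omega$ are treated as constant random sets.

We use the following standard facts, see \cite{Kec}. Analytic sets are measurable. Each non-empty closed subset of $2^\omega$ is a retract of $2^\omega$. Each Borel probability measure on a Polish space is the image of $\lambda$ under a Borel map. Finally, the Jankov--von Neumann theorem and Lusin's theorem together give:
\begin{enumerate}
\item[(U)] if $P$ is Polish and $H\sub2^\omega\times P$ is an analytic set whose projection to $2^\omega$ has positive measure, then $H$ contains the graph of a continuous map defined on a compact set of positive measure.
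\end{enumerate}

\section{Splitting families and the ideal $\M$}\label{sec:spl}

In this section $\I$ is an arbitrary ideal on $\omega$. The first lemma is essentially known, see Meza-Alc\'antara \cite{Meza} and Filip\'ow, Mro\.zek, Rec\l aw and Szuca \cite{FMRS}. We give the proof because a part of it is needed again. A family in a Boolean algebra is \emph{splitting} if each non-zero element meets both some member of the family and the complement of that member.

\begin{lemma}\label{lem:spl}
\leavevmode
\begin{enumerate}[(a)]
\item A set $X\notin\I$ belongs to $\Spl(\I)$ if and only if $\conv\le_K\I\rs X$.
\item If $\I$ is a $P^-$-ideal, then a set $X\notin\I$ belongs to $\Spl(\I)$ if and only if $\PP(X)/\I$ has a countable splitting family.
\item If $\Spl(\I)=\I$, then $\I$ is a $P^-$-ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h\colon X\to\QQ$ be a reduction. If an infinite set $Y\sub X$ is split by none of the sets $\{k\colon h(k)\le q\}$, $q\in\mathbb Q$, then $h$ converges along $Y$, and so $Y\in\I$. Thus $X\in\Spl(\I)$.

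Conversely, given sets $C_j\sub\omega$, $j\in\omega$, put
\begin{equation}\label{eq:c}
c(k)=\sum\{2\cdot3^{-j-1}\colon k\in C_j\}.
\end{equation}
Let $h\colon\omega\to\QQ$ be injective with $h(k)-c(k)\to0$. If $Q$ is the range of a convergent sequence and $h^{-1}[Q]$ is infinite, then $h$, and hence $c$, converges along $h^{-1}[Q]$. The ternary coding embeds $2^\omega$ homeomorphically in $[0,1]$, so no $C_j$ splits $h^{-1}[Q]$. Therefore:
\begin{equation}\label{eq:unsplit}
\text{for $Q\in\conv$, the set $h^{-1}[Q]$ is a finite union of sets split by no $C_j$.}
\end{equation}
If the sets $C_j$ witness $X\in\Spl(\I)$, it follows that $h\rs X$ is a reduction.

(b) Representatives of a splitting family of $\PP(X)/\I$ witness $X\in\Spl(\I)$. Conversely, let the sets $C_j$ witness $X\in\Spl(\I)$, and suppose that they do not give a splitting family in the quotient. Then there are an $\I$-positive $Y\sub X$ and sets $C_j'\in\{C_j,\omega\sm C_j\}$ with $Y\sm C'_j\in\I$ for all $j$. By $P^-$, the chain $\langle\bigcap_{j\le n}C'_j\colon n\in\omega\rangle$ has an $\I$-positive pseudo-intersection inside $Y$. No $C_j$ splits it, a contradiction.

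(c) Suppose that $X$ and $Z$ witness the failure of $P^-$. A subset of $X$ split by no $Z_n$ is either a pseudo-intersection of $Z$ or almost contained in some $X\sm Z_n$. In both cases it belongs to $\I$. Hence $X\in\Spl(\I)\sm\I$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\mu$ be a weight with $\I\sub\Fin(\mu)$, let $B$ be a random set with values in $\Spl(\I)$, and let $\eps>0$. Then $\mu\{k\colon\lambda(k\in B)\ge\eps\}<\infty$.
\end{lemma}

\begin{proof}
First we check that $\Spl(\I)\sub\Fin(\mu)$. Given $X$ with $\mu(X)=\infty$ and sets $C_j$, choose a chain of subsets $Z_j$ of $X$ of infinite weight such that $Z_j$ is contained in $C_j$ or disjoint from it. Then (D) gives an $\I$-positive subset of $X$ split by no $C_j$.

So $\mu(B(\xi))<\infty$ for all $\xi$. Choose $N$ such that $E=\{\xi\colon\mu(B(\xi))\le N\}$ has measure at least $1-\eps/2$. Then
\[N\ge\int_E\mu(B(\xi))\,d\lambda=\sum_k\mu(\{k\})\,\lambda\{\xi\in E\colon k\in B(\xi)\}\ge\frac\eps2\,\mu\{k\colon\lambda(k\in B)\ge\eps\}.\qedhere\]
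\end{proof}

To obtain a reduction to $\M$ we need splitting families which depend measurably on $\xi$.

\begin{definition}
Let $D$ be a chain and $\eta>0$. An \emph{$\eta$-splitting system along $D$} consists of random sets $B$ and $C_j$, $j\in\omega$, such that:
\begin{itemize}
\item $\lambda(k\in B)\ge1-\eta$ for every $k\in\omega$;
\item for every $\xi$, each pseudo-intersection of $D$ which is contained in $B(\xi)$ and is split by no $C_j(\xi)$ belongs to $\I$.
\end{itemize}
If $D_n=\omega$ for all $n$, then the system is called \emph{global}.
\end{definition}

\begin{proposition}\label{prop:easy}
If $\I$ has a global $\frac14$-splitting system, then $\M\le_K\I$. Moreover, the implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ of Theorem \ref{thm:main} hold for every ideal $\I$.
\end{proposition}

\begin{proof}
Let $B$ and $C_j$ form such a system. By Lusin's theorem, all these maps are continuous on a compact set $L$ with $\lambda(L)\ge3/4$. After composing them with a retraction onto $L$, we may assume that they are continuous on $2^\omega$ and form a global $\frac12$-splitting system.

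Define $c_k(\xi)$ by \eqref{eq:c} from the sets $C_j(\xi)$. Each $c_k$ is continuous. So we can choose inductively locally constant functions $h_k\colon2^\omega\to\QQ$ with $|h_k-c_k|\le2^{-k}$ whose finite ranges are pairwise disjoint. The restriction $f_k$ of $h_k$ to $\{\xi\colon k\in B(\xi)\}$ belongs to $M$. For each $\xi$ the map $k\mapsto h_k(\xi)$ is injective. By \eqref{eq:unsplit}, for $Q\in\conv$ the set
\[\{k\colon f_k\in M(\xi,Q)\}=\{k\in B(\xi)\colon h_k(\xi)\in Q\}\]
is a finite union of subsets of $B(\xi)$ split by no $C_j(\xi)$. It thus belongs to $\I$, and $\M\le_K\I$.

$(4)\Rightarrow(3)$ Let $k\mapsto f_k$ be a reduction, and choose clopen sets $V_k\sub\dom f_k$ of measure $1/2$. Fix $\xi$ and put $X=\{k\colon\xi\in V_k\}$. Either $X\in\I$, or $k\mapsto f_k(\xi)$ witnesses $\conv\le_K\I\rs X$. By Lemma \ref{lem:spl}(a), $X\in\Spl(\I)$. So $k\mapsto V_k$ witnesses (3).

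$(3)\Rightarrow(2)$ If $k\mapsto V_k$ is a reduction, take $B(\xi)=\{k\colon\xi\in V_k\}$.

$(2)\Rightarrow(1)$ Apply Lemma \ref{lem:weight} and Theorem \ref{thm:summable}.
\end{proof}

In particular, none of the ideals $\M$, $\Sol$, $\conv$ belongs to $\AN$.

\section{The Nikodym property and analytic ideals}\label{sec:local}

In this section and the next, $\I$ is an analytic ideal on $\omega$. Fix a continuous surjection $\pi\colon\omega^\omega\to\I$, and for $s\in\omega^{<\omega}$ put $a_s=\bigcap\{\pi(x)\colon s\sub x\}$. By continuity, $\pi(x)$ is the increasing union of the sets $a_{x\rs n}$. For $s\in\omega^{<\omega}$ and an arbitrary set $T\sub\omega^{<\omega}$ let
\[K(s,T)=\{A\sub\omega\colon\text{for every $m$ there is $t\in T$ with $s\subsetneq t$ and $A\cap m\sub a_t$}\}.\]
This set is closed and \emph{hereditary}, that is, closed under subsets. It increases with $T$.

We begin with a derivative argument of the kind used by Kechris, Louveau and Woodin \cite{KLW} and by Solecki \cite{Sol94}.

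\begin{lemma}\label{lem:der}
Let $\mathfrak L$ be any family of subsets of $\PP(\omega)$. Then there is a non-empty $T\sub\omega^{<\omega}$ with $K(s,T)\in\mathfrak L$ for all $s\in T$, or $\I$ is covered by countably many closed hereditary sets which are not in $\mathfrak L$.
\end{lemma}

\begin{proof}
Put $T^0=\omega^{<\omega}$ and $T^{\alpha+1}=\{s\in T^\alpha\colon K(s,T^\alpha)\in\mathfrak L\}$, and take intersections at limit stages. If this sequence stabilizes at a non-empty set, the first alternative holds. Otherwise each $s$ lies in $T^{\alpha(s)}\sm T^{\alpha(s)+1}$ for a unique ordinal $\alpha(s)$, and $K_s=K(s,T^{\alpha(s)})$ is not in $\mathfrak L$. Given $x\in\omega^\omega$, choose $s\sub x$ with the least $\alpha(s)$. All initial segments of $x$ then lie in $T^{\alpha(s)}$, so $\pi(x)\in K_s$.
\end{proof}

Call a chain $Z$ \emph{null} if all its pseudo-intersections belong to $\I$. Call $T\sub\omega^{<\omega}$ a \emph{witness} for $Z$ if for every $s\in T$ there is $n$ with $Z_n\in K(s,T)$. A union of witnesses is a witness, so $Z$ has a largest, possibly empty, witness $T(Z)$. By heredity,
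\begin{equation}\label{eq:mono}
\text{if $Y_n\sub Z_n$ for all $n$, then $T(Z)\sub T(Y)$.}
\end{equation}
Being a witness is a Borel condition on the pair $(T,Z)$. Hence, for each $s$, the sets
\[\{Z\colon s\in T(Z)\}\qquad\text{and}\qquad\{(A,Z)\colon A\in K(s,T(Z))\}\]
are analytic.

\begin{lemma}\label{lem:null}
A chain $Z$ is null if and only if $T(Z)\neq\emptyset$. In particular, the set of null chains is analytic.
\end{lemma}

\begin{proof}
Suppose that $T(Z)=\emptyset$. Apply Lemma \ref{lem:der} to the family of all $K$ having some $Z_n$ as an element. We get closed hereditary sets $K_n$, $n\in\omega$, covering $\I$ and such that $Z_n\notin K_n$. Choose finite sets $F_n\sub Z_n$ with $F_n\notin K_n$. Their union is a pseudo-intersection of $Z$ lying in no $K_n$, so $Z$ is not null.

Now let $T=T(Z)\ne\emptyset$, and let $X$ be a pseudo-intersection of $Z$. For every $s\in T$ there is $m(s)$ such that $X\sm m(s)\in K(s,T)$. We choose $s_j\in T$ inductively, writing $m_j=j+\max_{i\le j}m(s_i)$. Let $s_0,s_1\in T$ be arbitrary. Once $s_0,\ldots,s_{j+1}$ are known, choose $s_{j+2}\in T$ with
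\[s_j\subsetneq s_{j+2}\qquad\text{and}\qquad X\cap[m_j,m_{j+1})\sub a_{s_{j+2}}.\]
For $x=\bigcup_js_{2j}$ and $y=\bigcup_js_{2j+1}$ we have $X\sm m_0\sub\pi(x)\cup\pi(y)$. Hence $X\in\I$.
\end{proof}

The next lemma is the familiar duality between measures and fractional covers, cf.\ Kelley \cite{Kel} and its use in \cite{Hru}.

\begin{lemma}\label{lem:minimax}
Let $K\sub\PP(\omega)$ be closed and non-empty, and let $\eps>0$. Then there is a finitely supported probability measure $\mu$ on $\omega$ with $\mu(A)\le\eps$ for all $A\in K$, or there is a random set $C$ with values in $K$ such that $\lambda(k\in C)\ge\eps$ for all $k$.
\end{lemma}

\begin{proof}
Assume that there is no such $\mu$. For $n\ge1$, apply the minimax theorem to the finite incidence matrix of the points $k<n$ and the sets $A\cap n$, $A\in K$. It yields a probability measure $\nu_n$ on $K$ with $\nu_n\{A\colon k\in A\}\ge\eps$ for $k<n$. A weak* cluster point $\nu$ of these measures satisfies this inequality for all $k$. Take a Borel map $C\colon2^\omega\to K$ sending $\lambda$ to $\nu$.
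\end{proof}

We can now characterize the Nikodym property of all analytic filters. Principal ultrafilters are allowed in the statement.

\begin{theorem}\label{thm:local}
For an analytic ideal $\I$ on $\omega$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\I^*$ has the Nikodym property;
\item for every ultrafilter $\U$ on $\omega$ and every $\eta>0$, there is an $\eta$-splitting system along some chain of members of $\U$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ Let $\mathfrak L$ consist of those $K\sub\PP(\omega)$ for which some random set $C$ with values in $K$ satisfies $\lim_{k\to\U}\lambda(k\in C)>0$. If the union of two non-empty closed hereditary sets is in $\mathfrak L$, then so is one of them. Indeed, for each of the two sets replace the values of $C$ outside it by $\emptyset$. The union of the two resulting random sets is $C$, so one of them has a positive limit.

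Suppose that the second alternative of Lemma \ref{lem:der} holds. Then $\I$ is covered by an increasing sequence of non-empty closed sets $K_n\notin\mathfrak L$. By Lemma \ref{lem:minimax}, there are finitely supported probability measures $\mu_n$ with $\mu_n(A)\le2^{-n}$ for $A\in K_n$. The sum $\mu=\sum_n\mu_n$ is finite on all members of $\I$, including the singletons, and $\mu(\omega)=\infty$. By Theorem \ref{thm:summable} this contradicts (1).

So there is a non-empty set $T=\{s_i\colon i\in\omega\}$ with $K(s_i,T)\in\mathfrak L$ for all $i$. For each $i$ fix $U_i\in\U$, $\eps_i\in(0,1)$ and a random set with values in $K(s_i,T)$ which contains each $k\in U_i$ with probability at least $\eps_i$. Choose $N_i$ with $(1-\eps_i)^{N_i}\le\eta2^{-i-1}$, and let $C_{i,l}$, $l<N_i$, be independent copies of that random set. Such copies exist since $(2^\omega,\lambda)$ is isomorphic to its finite powers. Put
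\[D_n=\bigcap_{i\le n}U_i,\qquad B=\bigcap_{i\in\omega}\Big((\omega\sm U_i)\cup\bigcup_{l<N_i}C_{i,l}\Big).\]
Then $\lambda(k\in B)\ge1-\eta$ for every $k$.

Let $X\sub B(\xi)$ be an infinite pseudo-intersection of $D$ split by no $C_{i,l}(\xi)$. For each $i$ we have $X\sub^*\bigcup_lC_{i,l}(\xi)$, so $X\sub^*C_{i,l}(\xi)$ for some $l$. Thus $X\sm n\in K(s_i,T)$ for some $n$. This means that $T$ is a witness for the chain $\langle X\sm n\colon n\in\omega\rangle$, and Lemma \ref{lem:null} gives $X\in\I$.

$(2)\Rightarrow(1)$ Suppose that $\I\sub\Fin(\mu)$ for a weight $\mu$ with $\mu(\omega)=\infty$. Take an ultrafilter disjoint from $\Fin(\mu)$, and let $D$, $B$, $C_j$ be given by (2) for $\eta=1/2$. By (D), the chain $D$ has a pseudo-intersection $X$ of infinite weight. The random set $B\cap X$ has values in $\Spl(\I)$ and contains each $k\in X$ with probability at least $1/2$. This contradicts Lemma \ref{lem:weight}.
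\end{proof}

\section{The Nikodym property and $P^-$-ideals}\label{sec:main}

Until the proof of the main theorem is complete, $\I$ is an analytic $P^-$-ideal. Theorem \ref{thm:local} covers $\beta\omega$ by closed $G_\delta$ sets along which splitting systems exist. These sets are not open, so compactness does not apply directly. We will express nullity as the conjunction of countably many open conditions, and then apply compactness to each condition separately.

The model for this step is the theorem that analytic $\sigma$-ideals of compact sets are $G_\delta$ \cite{KLW}, and its generalization to basic orders by Solecki and Todor\v{c}evi\'c \cite{ST}. The assumption $P^-$ enters only through the following analogue of their boundedness condition.

\begin{lemma}\label{lem:fusion}
Let $Z$ be a null chain. For each $k$ let $\mathcal Y_k$ be a finite family of null chains $Y$ with $Y_0\sub Z_k$. Then the chain
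\[Z'_n=Z_n\cup\bigcup\{Y_n\colon Y\in\mathcal Y_k,\ k\in\omega\}\]
is null.
\end{lemma}

\begin{proof}
We first note that the termwise union of two null chains $Y$, $Y'$ is null. Let $X$ be a pseudo-intersection of the union. We may assume that $X\sub Y_0\cup Y_0'$. For $i\in X$ let $d(i)$ be the largest $n\le i$ with $i\in Y_n\cup Y'_n$. The function $d$ is finite-to-one. So $\{i\in X\colon i\in Y_{d(i)}\}$ is a pseudo-intersection of $Y$, and the rest of $X$ is a pseudo-intersection of $Y'$. Hence $X\in\I$.

Now let $X$ be a pseudo-intersection of $Z'$. For $n\ge k$ we have
\[Z'_n\sm Z_k\sub\bigcup\{Y_n\colon Y\in\mathcal Y_j,\ j<k\}.\]
By the first paragraph, $X\sm Z_k\in\I$ for every $k$. If $X$ were $\I$-positive, then $P^-$ would give an $\I$-positive pseudo-intersection of $Z$.
\end{proof}

\subsection{Stable ultrafilters}

For a random set $A$, let $\Ch(A)$ be the set of Borel maps $Y$ from $2^\omega$ to the space of chains such that, for every $\xi$, the chain $Y(\xi)$ is null and $Y_0(\xi)\sub A(\xi)$. It contains the map whose value is always the chain of empty sets. For $s\in\omega^{<\omega}$ and $Y\in\Ch(A)$ consider the analytic set
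\[G(s,A,Y)=\big\{\xi\colon A(\xi)\in K\big(s,T(Y(\xi))\big)\big\}.\]

\begin{lemma}\label{lem:inf}
For all $s$ and $A$ there are a Borel set $E(s,A)\sub2^\omega$ and $Y^{s,A}\in\Ch(A)$ such that:
\begin{enumerate}[(i)]
\item $G(s,A,Y^{s,A})\sub E(s,A)$;
\item $\lambda\big(E(s,A)\sm G(s,A,Y)\big)=0$ for every $Y\in\Ch(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G(Y)=G(s,A,Y)$ and $\gamma=\inf\{\lambda(G(Y))\colon Y\in\Ch(A)\}$. Choose $Y^j\in\Ch(A)$ and Borel sets $G_j\supseteq G(Y^j)$ with $\lambda(G_j)\to\gamma$. Put $E=E(s,A)=\bigcap_jG_j$, so that $\lambda(E)\le\gamma$. On $E$ let $Y^{s,A}=Y^0$. For $\xi\notin E$ let $Y^{s,A}(\xi)=Y^j(\xi)$, where $j$ is least with $\xi\notin G_j$. This gives (i).

Given $Y\in\Ch(A)$, let $Y'$ agree with $Y$ on $E$ and with $Y^{s,A}$ off $E$. Then $Y'\in\Ch(A)$ and $G(Y')=E\cap G(Y)$. Hence $\lambda(E\cap G(Y))\ge\gamma\ge\lambda(E)$, which gives (ii).
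\end{proof}

Fix $E(s,A)$ and $Y^{s,A}$ for all $s$ and all random sets $A$. Let $\fA$ be a countable Boolean algebra of random sets, let $p\in St(\fA)$, and let $\xi\in2^\omega$. We say that $p$ is \emph{null at $\xi$} if $\I$ contains every set $X$ such that $X\sub^*A(\xi)$ for all $A\in p$. Put
\[W(p,\xi)=\{s\in\omega^{<\omega}\colon\xi\in E(s,A)\text{ for some }A\in p\}.\]
We say that $p$ is \emph{stable at $\xi$} if:
\begin{enumerate}
\item[(S1)] $W(p,\xi)\neq\emptyset$;
\item[(S2)] $A(\xi)\in K(s,W(p,\xi))$ whenever $A\in p$ and $\xi\in E(s,A)$.
\end{enumerate}
Both are Borel conditions on $(\xi,p)$.

\begin{proposition}\label{prop:stable}
Let $\fA$ be a countable Boolean algebra of random sets.
\begin{enumerate}[(a)]
\item For every $\xi$, each $p\in St(\fA)$ which is stable at $\xi$ is null at $\xi$.
\item For almost every $\xi$, each $p\in St(\fA)$ which is null at $\xi$ is stable at $\xi$.
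\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate $\fA=\{R_j\colon j\in\omega\}$. Then $p$ is null at $\xi$ if and only if the chain
\[Z^{p,\xi}_n=\bigcap\{R_j(\xi)\colon j<n,\ R_j\in p\}\]
is null, where the empty intersection is $\omega$. By Lemma \ref{lem:null} this is an analytic condition on $(\xi,p)$. If $p$ is stable at $\xi$, then $W(p,\xi)$ is a non-empty witness for $Z^{p,\xi}$. This proves (a).

Suppose that (b) fails. There are only countably many pairs $(s,A)$ with $A\in\fA$. So (U) gives a compact set $L$ of positive measure and a continuous map $\xi\mapsto p_\xi$ from $L$ to $St(\fA)$, such that $p_\xi$ is null at $\xi$ for all $\xi\in L$ and one of the following holds.

\smallskip
\textbf{Case 1.} $W(p_\xi,\xi)=\emptyset$ for all $\xi\in L$. In this case let $A$ be the unit of $\fA$.

\textbf{Case 2.} There are fixed $s$ and $A\in\fA$ such that, for all $\xi\in L$,
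\[A\in p_\xi,\qquad\xi\in E(s,A),\qquad A(\xi)\notin K(s,W(p_\xi,\xi)).\]

We treat both cases together. Enumerate $\omega^{<\omega}=\{t_i\colon i\in\omega\}$. For $\xi\in L$ and $k\in\omega$ consider the random set
\[A^\xi_k=A\cap\bigcap\{R_j\colon j<k,\ R_j\in p_\xi\}\in p_\xi.\]
For fixed $k$, the map $\xi\mapsto A^\xi_k$ takes finitely many values, each on a Borel set. The chain $Z_k(\xi)=A_k^\xi(\xi)$ is null, since it is termwise contained in $Z^{p_\xi,\xi}$. Apply Lemma \ref{lem:fusion} to it and to the families
\[\mathcal Y_k=\big\{Y^{t_i,A^\xi_k}(\xi)\colon i\le k\big\}.\]
We obtain a null chain $Z'(\xi)$ with $Z'_0(\xi)\sub A(\xi)$, which is a Borel function of $\xi\in L$. Off $L$ let $Z'(\xi)$ be the chain of empty sets. Then $Z'\in\Ch(A)$. We claim that
\begin{equation}\label{eq:key}
T(Z'(\xi))\sub W(p_\xi,\xi)\qquad\text{for all }\xi\in L.
\end{equation}

Let $t=t_i\in T(Z'(\xi))$. Choose $n$ with $Z'_n(\xi)\in K(t,T(Z'(\xi)))$, and let $k\ge\max(n,i)$. Write $R=A^\xi_k$. Then $R(\xi)=Z_k(\xi)\sub Z'_n(\xi)$, and the chain $Y^{t,R}(\xi)$ is termwise contained in $Z'(\xi)$. By heredity and \eqref{eq:mono},
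\[R(\xi)\in K\big(t,T(Z'(\xi))\big)\sub K\big(t,T(Y^{t,R}(\xi))\big).\]
Lemma \ref{lem:inf}(i) gives $\xi\in E(t,R)$. As $R\in p_\xi$, we get $t\in W(p_\xi,\xi)$, which proves \eqref{eq:key}.

The set $T(Z'(\xi))$ is non-empty by Lemma \ref{lem:null}, so \eqref{eq:key} excludes Case 1. In Case 2 we have $L\sub E(s,A)$. By Lemma \ref{lem:inf}(ii) and \eqref{eq:key}, almost every $\xi\in L$ satisfies
\[A(\xi)\in K\big(s,T(Z'(\xi))\big)\sub K(s,W(p_\xi,\xi)),\]
which is again a contradiction.
\end{proof}

\subsection{Gluing the local systems}

We now break stability into open conditions. A \emph{task} is either the symbol $*$ or a triple $(s,A,m)$, where $s\in\omega^{<\omega}$, $A$ is a random set and $m\in\omega$. The tasks \emph{over $\fA$} are $*$ and the triples with $A\in\fA$. Let $R$ be a random set.
\begin{itemize}
\item $R$ \emph{settles $*$ at $\xi$} if $\xi\in E(t,R)$ for some $t$.
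\item $R$ \emph{settles $(s,A,m)$ at $\xi$} if $\xi\notin E(s,A)$, or $R$ is the complement of $A$, or there is $t\supsetneq s$ with $A(\xi)\cap m\sub a_t$ and $\xi\in E(t,R)$.
\end{itemize}
These are Borel conditions on $\xi$, and they do not refer to any algebra. Comparing them with (S1), (S2) and the definition of $K(s,T)$, we see that:
\begin{enumerate}
\item[(T)] $p\in St(\fA)$ is stable at $\xi$ if and only if every task over $\fA$ is settled at $\xi$ by some member of $p$.
\end{enumerate}
For a task $\tau$ and a finite family $\R$ of random sets, define the random set
\[B_{\tau,\R}(\xi)=\bigcup\{R(\xi)\colon R\in\R\text{ settles $\tau$ at }\xi\}.\]
It increases with $\R$.

\begin{lemma}\label{lem:task}
Assume that $\I\notin\AN$. For every task $\tau$ and every $\eta>0$ there is a finite family $\R$ of random sets such that $\lambda(k\in B_{\tau,\R})\ge1-\eta$ for all $k\in\omega$.
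\end{lemma}

\begin{proof}
Fix an ultrafilter $\U$ on $\omega$. Theorem \ref{thm:local} gives an $\frac\eta2$-splitting system $B$, $C_j$ along a chain $D$ of members of $\U$. Let $\fA=\{R_i\colon i\in\omega\}$ be a countable algebra of random sets which contains $B$, all $C_j$ and all $D_n$, and such that $\tau$ is a task over $\fA$.

Consider the closed set $P=\{p\in St(\fA)\colon B\cap D_n\in p\text{ for all }n\}$. Each $p\in P$ is null at every $\xi$. Indeed, if $X\sub^*R(\xi)$ for all $R\in p$, then $X\sm B(\xi)$ is finite, and $X\cap B(\xi)$ is a pseudo-intersection of $D$ split by no $C_j(\xi)$.

By Proposition \ref{prop:stable}(b) and (T), for almost every $\xi$ each $p\in P$ has a member settling $\tau$ at $\xi$. For such $\xi$, the compactness of $St(\fA)$ yields $N$ for which the inclusion
\[B\cap D_N\sub\bigcup\{R_i\colon i<N,\ R_i\text{ settles $\tau$ at }\xi\}\]
holds in $\fA$. Let $\Omega_N$ be the set of those $\xi$ for which it holds. The sets $\Omega_N$ are Borel and increase to a set of full measure. Choose $N$ with $\lambda(\Omega_N)\ge1-\eta/2$, and put $D_\U=D_N$ and $\R_\U=\{R_i\colon i<N\}$. For $k\in D_\U$ we get
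\[\lambda(k\in B_{\tau,\R_\U})\ge\lambda\{\xi\in\Omega_N\colon k\in B(\xi)\}\ge1-\eta.\]

Since $D_\U\in\U$ for every $\U\in\beta\omega$, finitely many of the sets $D_\U$ cover $\omega$. The union of the corresponding families $\R_\U$ is as required.
\end{proof}

\begin{theorem}\label{thm:global}
If $\I\notin\AN$ is an analytic $P^-$-ideal, then $\I$ has a global $\eta$-splitting system for every $\eta>0$.
\end{theorem}

\begin{proof}
For each task $\tau$ and each $l\in\omega$, let $\R(\tau,l)$ be given by Lemma \ref{lem:task} with error $2^{-l}$. Closing off in $\omega$ steps, we obtain a countable algebra $\fA$ of random sets such that $\R(\tau,l)\sub\fA$ for all $l$ and all tasks $\tau$ over $\fA$. Enumerate these tasks as $\tau_i$, $i\in\omega$. Choose $l_i$ with $\sum_i2^{-l_i}\le\eta$, and put
\[B=\bigcap_{i\in\omega}B_{\tau_i,\R(\tau_i,l_i)}.\]
Then $\lambda(k\in B)\ge1-\eta$ for all $k$. We show that $B$ and the members of $\fA$ form the required system.

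Let $X\sub B(\xi)$ be an infinite set split by no $A(\xi)$, $A\in\fA$. Then
\[p=\{A\in\fA\colon X\sub^*A(\xi)\}\]
is an ultrafilter on $\fA$. For each $i$, the set $X$ is covered by finitely many sets $R(\xi)$, where $R\in\fA$ settles $\tau_i$ at $\xi$. One of these $R$ belongs to $p$. By (T), $p$ is stable at $\xi$. By Proposition \ref{prop:stable}(a) it is null at $\xi$, and so $X\in\I$.
\end{proof}

The main theorem now follows.

\thmmain

\begin{proof}
If (1) holds, then Theorem \ref{thm:global} provides a global $\frac14$-splitting system, and Proposition \ref{prop:easy} gives (4). The same proposition gives $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$.
\end{proof}

\subsection{Consequences for all analytic ideals}

We no longer assume that $\I$ is a $P^-$-ideal.

\cortri

\begin{proof}
Suppose that no restriction of $\I$ is above $\conv$. By Lemma \ref{lem:spl}, $\Spl(\I)=\I$ and $\I$ is a $P^-$-ideal. Theorem \ref{thm:main} gives $\Sol\le_K\Spl(\I)=\I$.
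\end{proof}

\corhered

\begin{proof}
The non-discrete subspaces of $N_{\I^*}$ are the sets $X\cup\{p_{\I^*}\}$ with $X\notin\I$. So (2) says that $\I\rs X\in\AN$ for every $X\notin\I$. By Theorem \ref{thm:summable}, $\I\rs X\in\AN$ if and only if some summable ideal on $\omega$ contains $\I$ and omits $X$. Hence (1) and (2) are equivalent. As $\conv,\Sol\notin\AN$, the same theorem shows that (2) implies (3). For the converse apply Corollary \ref{cor:tri} to each $\I\rs X$.
\end{proof}

\section{Examples}\label{sec:ex}

Both ideals of Theorem \ref{thm:sharp} live on the tree $\TT=2^{<\omega}$. Defining an ideal through its traces on branches is a common device, see e.g.\ \cite{KwFarah}. A precedent for the first example is Kwela's Borel ideal which is neither above $\conv$ nor contained in an $F_\sigma$ ideal \cite{KwExt}.

For $X\sub\TT$ and $\sigma\in\TT$ put $X_\sigma=\{\rho\in X\colon\sigma\sub\rho\}$. Call $x\in2^\omega$ an \emph{accumulation point} of $X$ if $X_{x\rs n}$ is infinite for all $n$. By K\H{o}nig's lemma, $X_\sigma$ is infinite if and only if some accumulation point of $X$ extends $\sigma$. Let $[X]$ be the set of those $x$ with $x\rs n\in X$ for infinitely many $n$, and let $\trN=\{X\sub\TT\colon\lambda([X])=0\}$.

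Each $x\in2^\omega$ labels nodes of its own branch by the partial function $\ell_x$ from $\TT$ to $\omega$, where
\[\ell_x(\rho)=j\iff\rho\cat1^j\cat0\sub x.\]
For $x\neq y$ the set $\dom\ell_x\cap\dom\ell_y$ is finite. If $x$ is not an accumulation point of $X$, then $X\cap\dom\ell_x$ is finite.

\begin{lemma}\label{lem:tree}
\leavevmode
\begin{enumerate}[(a)]
\item If $X\notin\trN$, then $\ell_x[X]=\omega$ for some $x$.
\item If $B$ is a random subset of $\TT$ with $\inf_\rho\lambda(\rho\in B)>0$, then $B(\xi)\notin\trN$ for some $\xi$.
\item If $\mu$ is a weight with $\mu(\TT)=\infty$, then some set of infinite weight has exactly one accumulation point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G_j=\{x\in[X]\colon j\notin\ell_x[X]\}$. If $\rho\in X$, then no point of $G_j$ extends $\rho\cat1^j\cat0$. So the relative measure of $G_j$ in the cylinder of $\rho$ is at most $1-2^{-j-1}$. Thus no point of $G_j$ is a density point of $G_j$, and $\lambda(G_j)=0$ by the Lebesgue density theorem. Take $x\in[X]\sm\bigcup_jG_j$.

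(b) Let $\eps$ be the infimum. For every $x$ we have $\lambda\{\xi\colon x\in[B(\xi)]\}\ge\eps$, as this event is the upper limit of events of measure at least $\eps$. By Fubini's theorem, $\lambda([B(\xi)])>0$ for some $\xi$.

(c) Choose $x$ with $\mu(\TT_{x\rs n})=\infty$ for all $n$, and apply (D) to these sets.
\end{proof}

\thmsharp

By Proposition \ref{prop:easy}, of the conditions (2)--(4) it is enough to refute (2).

\subsection{A $\mathbf\Sigma^0_4$ ideal}

Enumerate the clopen sets of measure $1/2$ as $V_j$, $j\in\omega$, and so regard $\Sol$ as an ideal on $\omega$. It is the increasing union of the closed hereditary sets
\[\Sol_N=\{A\sub\omega\colon\text{some set of at most $N$ points meets $V_j$ for all }j\in A\}.\]
Let $\J$ be the ideal of those $X\sub\TT$ which have finitely many accumulation points and satisfy $\ell_x[X]\in\Sol$ for every $x\in2^\omega$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
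\textbf{Step 1.} \emph{$\J$ is $\mathbf\Sigma^0_4$.} A set $X$ has finitely many accumulation points if and only if there is $n$ such that, for all incomparable $\sigma,\sigma'$ with a common initial segment of length $n$, one of the sets $X_\sigma$, $X_{\sigma'}$ is finite. This is a $\mathbf\Sigma^0_4$ condition.

Let $X$ satisfy it. The set $\ell_x[X]$ is finite unless $x$ is one of the finitely many accumulation points, and each $\Sol_N$ is closed and hereditary. Hence $X\in\J$ if and only if
\[\exists N\ \forall\sigma\ \Big(X_\sigma\text{ is finite, or }\{j\colon\rho\cat1^j\cat0\sub\sigma\text{ for some }\rho\in X\}\in\Sol_N\Big).\]
This condition is $\mathbf\Sigma^0_4$ as well.

\textbf{Step 2.} \emph{$\J\notin\AN$.} Suppose that $\J\sub\Fin(\mu)$ and $\mu(\TT)=\infty$. By Lemma \ref{lem:tree}(c), take $X$ of infinite weight with a single accumulation point $x$. Put
\[B(\xi)=X\sm\{\rho\in\dom\ell_x\colon\xi\notin V_{\ell_x(\rho)}\}.\]
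Then $\ell_x[B(\xi)]\in\Sol_1$, and $\ell_y[B(\xi)]$ is finite for $y\ne x$. So $B$ has values in $\J$. Also $\lambda(\rho\in B)\ge1/2$ for $\rho\in X$, which contradicts Lemma \ref{lem:weight}.

\textbf{Step 3.} \emph{Condition (2) fails.} By Lemma \ref{lem:tree}(b) it suffices to show that $\Spl(\J)\sub\trN$. Let $X\notin\trN$, and choose $x$ with $\ell_x[X]=\omega$. Given sets $C_j$, choose a chain of sets $Z_j\sub X$ such that $\ell_x[Z_j]\notin\Sol$ and $Z_j$ is contained in $C_j$ or disjoint from it. There are finite sets $F_j\sub Z_j$ with $\ell_x[F_j]\notin\Sol_j$. Their union is a $\J$-positive subset of $X$ split by no $C_j$. Thus $X\notin\Spl(\J)$.
\end{proof}

\subsection{A coanalytic ideal}

Now identify the set of labels $\omega$ with $\TT$ by a fixed bijection. The maps $\ell_x$ become partial maps from $\TT$ to $\TT$, and can be composed. For a finite sequence $\bar x=(x_1,\ldots,x_n)$ of points of $2^\omega$ put $\ell_{\bar x}=\ell_{x_n}\circ\cdots\circ\ell_{x_1}$, which is the identity if $n=0$. Define
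\[\HH=\{X\sub\TT\colon\ell_{\bar x}[X]\neq\TT\text{ for every }\bar x\}.\]

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
The family $\HH$ is coanalytic. By Lemma \ref{lem:tree}(a),
\begin{equation}\label{eq:H}
X\in\HH\iff\ell_{\bar x}[X]\in\trN\text{ for every }\bar x.
\end{equation}
Hence $\HH$ is an ideal. For Steps 1 and 2 fix $X\notin\HH$, a sequence $\bar x$ with $\ell_{\bar x}[X]=\TT$, and $g\colon\TT\to X$ such that $\ell_{\bar x}\circ g$ is the identity.

\textbf{Step 1.} \emph{$X\notin\Spl(\HH)$.} Call $Z\sub\TT$ \emph{dense above $\sigma$} if every extension of $\sigma$ has an extension in $Z$. If such a set is divided into two parts, then one of them is dense above some extension of $\sigma$.

Let sets $C_j\sub\TT$ be given. Start with $Z_0=\TT$ and $\sigma_0=\emptyset$. Suppose that $Z_j$ is dense above $\sigma_j$. Let $Z_{j+1}$ be one of the sets $Z_j\cap g^{-1}[C_j]$ and $Z_j\sm g^{-1}[C_j]$ which is dense above some $\sigma\supseteq\sigma_j$. Pick $\rho_j\in Z_{j+1}$ extending $\sigma$, and put $\sigma_{j+1}=\rho_j\cat1^j\cat0$.

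For $x=\bigcup_j\sigma_j$ we have $\ell_x(\rho_j)=j$ for all $j$. So $\ell_x\circ\ell_{\bar x}$ maps $Y=\{g(\rho_j)\colon j\in\omega\}$ onto $\TT$. Thus $Y$ is an $\HH$-positive subset of $X$, and no $C_j$ splits it.

As $X$ was arbitrary, $\Spl(\HH)=\HH$. By Lemma \ref{lem:spl}, $\HH$ is a $P^-$-ideal with no restriction above $\conv$.

\textbf{Step 2.} \emph{$\Sol\not\le_K\HH\rs X$, and condition (2) fails.} Let $B$ be a random subset of $X$ with $\inf_{\rho\in X}\lambda(\rho\in B)>0$. By Lemma \ref{lem:tree}(b), $g^{-1}[B(\xi)]\notin\trN$ for some $\xi$. This set is contained in $\ell_{\bar x}[B(\xi)]$, so $B(\xi)\notin\HH$ by \eqref{eq:H}. Since $\Spl(\HH)=\HH$, both assertions follow.

\textbf{Step 3.} \emph{$\HH\notin\AN$.} First observe that $\ell_x^{-1}[A]\in\HH$ whenever $A\in\HH$. Indeed, this set is not $\TT$, its image under $\ell_x$ is contained in $A$, and its image under any other $\ell_y$ is finite.

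Suppose that $\mu$ is a weight with $\mu(\TT)=\infty$ and $\HH\sub\Fin(\mu)$. Take a set $X$ of infinite weight with a single accumulation point $x_1$. The set $X\sm\dom\ell_{x_1}$ has finite intersection with each $\dom\ell_y$, so it belongs to $\HH$. Hence $\mu(\dom\ell_{x_1})=\infty$. By the observation above, $A\mapsto\mu(\ell_{x_1}^{-1}[A])$ is again a weight which is infinite on $\TT$ and finite on all members of $\HH$.

Iterating, we find points $x_1,x_2,\ldots$ such that all the sets $\dom\ell_{(x_1,\ldots,x_n)}$ have infinite $\mu$-weight. They form a chain, which by (D) has a pseudo-intersection $Y$ with $\mu(Y)=\infty$. For every $n\ge0$,
\[\ell_{(x_1,\ldots,x_n)}[Y]\sub^*\dom\ell_{x_{n+1}}.\]
So $\ell_{\bar y}[Y]\neq\TT$ if $\bar y$ is an initial segment of $(x_1,x_2,\ldots)$, and $\ell_{\bar y}[Y]$ is finite for every other $\bar y$. Thus $Y\in\HH$, a contradiction.
\end{proof}

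\section{The Nikodym property of Boolean algebras}\label{sec:ba}

By \cite[Corollary 8.3]{Zuc}, if $\I\in\AN$ and $N_{\I^*}$ embeds into $St(\mathcal A)$, then $\mathcal A$ lacks the Nikodym property. Corollary \ref{cor:tri} turns this into a criterion which does not require finding a submeasure.

\begin{corollary}
Let $\I$ be an analytic ideal such that $\Sol\not\le_K\I$ and no restriction of $\I$ is Kat\v{e}tov above $\conv$. Then no Boolean algebra whose Stone space contains a copy of $N_{\I^*}$ has the Nikodym property.
\end{corollary}

For analytic P-ideals we get an exact description. Following \cite{HHH}, such an ideal $\I$ is \emph{totally bounded} if $\varphi(\omega)<\infty$ for every lower semicontinuous submeasure $\varphi$, finite on singletons, with $\I=\Exh(\varphi)=\{A\colon\lim_n\varphi(A\sm n)=0\}$. We quote two results from \cite[Sections 5 and 6]{SZ}. For a P-ideal $\I$, the Boolean algebra $\I\cup\I^*$ has the Nikodym property if and only if $\I\notin\AN$. An analytic P-ideal is totally bounded if and only if it is Kat\v{e}tov above $\conv$.

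\begin{corollary}
For an analytic P-ideal $\I$ on $\omega$ the following are equivalent:
\begin{enumerate}[(1)]
\item the Boolean algebra $\I\cup\I^*$ has the Nikodym property;
\item $N_{\I^*}$ embeds into the Stone space of some algebra with the Nikodym property;
\item there are clopen sets $V_k\sub2^\omega$ of measure $1/2$ such that, for every $\xi$, the set $X=\{k\colon\xi\in V_k\}$ belongs to $\I$ or $\I\rs X$ is totally bounded;
\item $\M\le_K\I$.
\end{enumerate}
\end{corollary}

\begin{proof}
The principal ultrafilters together with $\I^*$ form a copy of $N_{\I^*}$ in $St(\I\cup\I^*)$, so (1) implies (2). By the results just quoted, (2) implies $\I\notin\AN$, which implies (1). By the second result of \cite{SZ} and Lemma \ref{lem:spl}(a), condition (3) says that $\Sol\le_K\Spl(\I)$. It remains to apply Theorem \ref{thm:main}.
\end{proof}

\section{Final remarks and questions}\label{sec:final}

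\subsection{The critical ideal}
Neither $\conv$ nor $\Sol$ can take the place of $\M$ in Theorem \ref{thm:main}. The ideal $\Sol$ is outside $\AN$, and it is not above $\conv$ because it is $F_\sigma$ (see \cite{FMRS,Meza}). The ideal $\Z$ is outside $\AN$ by \cite[Theorem 5.5]{Zuc}, and it is not above $\Sol$. Indeed, by dominated convergence, a random set $B$ with values in $\Z$ satisfies $\frac1n\sum_{k<n}\lambda(k\in B)\to0$. The definition of $\M$ shows only that it is analytic.

\begin{question}
Can $\M$ be replaced in Theorem \ref{thm:main} by a Borel ideal?
\end{question}

\subsection{The bounded Josefson--Nissenzweig property}
The counterpart of $\AN$ for the Grothendieck property is the larger class $\mathcal{BJNP}$. By Marciszewski and Sobota \cite{MS}, it consists of the ideals Kat\v{e}tov below $\Z$. Since $\Sol\not\le_K\Z$, Corollary \ref{cor:tri} shows that every analytic ideal in $\mathcal{BJNP}\sm\AN$ has a restriction above $\conv$. We do not know whether the analogue of Theorem \ref{thm:main} holds for this class.

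\begin{question}
Is every $F_{\sigma\delta}$ ideal $\I$ with $\Sol\not\le_K\I$ Kat\v{e}tov below $\Z$?
\end{question}

\end{document}
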